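\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\inprod}[2]{\left\langle #1, #2 \right\rangle}
\newcommand{\hess}{\mathrm{Hess\,}}
\newcommand{\tr}{\mathrm{Tr\,}}

\begin{document}

\title[A midpoint proof of Meckes' theorem]{A midpoint proof of Meckes'
multivariate normal approximation theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short, self-contained proof of E.~Meckes' theorem on
multivariate normal approximation by exchangeable pairs. The main observation
is that the increment of an exchangeable pair is centered given the midpoint
of the pair. Together with Gaussian interpolation, this yields the bounds for
singular and for non-singular covariance from a single identity, with smaller
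constants in the third-moment terms. No Stein equation has to be solved. The
version of the theorem for continuous symmetries follows as a corollary, by
truncating the pair.
\end{abstract}
\maketitle

\section{Introduction}

Stein's method \cite{Ste1} measures how far a random variable is from Gaussian
by how badly it fails to satisfy Gaussian integration by parts. In the method
of exchangeable pairs \cite{Ste2}, this failure is estimated by perturbing $X$
to some $X'$ such that $(X,X')$ and $(X',X)$ have the same law, and computing
the first two conditional moments of $\Delta=X'-X$. The method was extended to
random vectors by Chatterjee and Meckes \cite{CM}, and by Reinert and R\"ollin
\cite{RR}, who allowed the regression of $\Delta$ on $X$ to involve an
invertible matrix $\Lambda$. Meckes \cite[Theorems 3 and 4]{Mec} combined the
matrix condition of \cite{RR} with the coordinate-free estimates of \cite{CM}.
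Later variants of her result are due to D\"obler and Peccati \cite{DP} and to
Fang and Koike \cite{FK}.

The proof in \cite{Mec} has three layers. The test function is mollified, and
a second-order Stein equation is solved by the formula of Barbour \cite{Bar}
and G\"otze \cite{Got}. A list of estimates is then proved for the derivatives
of the solution $f$. Finally, the identity
\begin{equation}\label{endpoints}
\E\inprod{\Lambda^{-1}\Delta}{\nabla f(X')+\nabla f(X)}=0
\end{equation}
is expanded about $X$, once for discrete and once for continuous symmetries.
To reach all of the constants stated in \cite{Mec} along these lines, one
needs a further step, such as the symmetrization of the Taylor remainder used
in \cite{Rol1} and \cite{FK}; see Section \ref{repair}.

Our aim is to give a simpler proof. In place of \eqref{endpoints} we use
\begin{equation}\label{midpoint}
\E\inprod{\Lambda^{-1}\Delta}{F\Big(\frac{X+X'}{2}\Big)}=0,
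\end{equation}
which holds for every bounded measurable vector field $F$, because exchanging
$X$ and $X'$ reverses $\Delta$ and fixes the midpoint. Expanding
\eqref{midpoint} about $X$ takes only half a step. Relative to the main terms,
the bound on the remainder is therefore half of what \eqref{endpoints} gives,
and no symmetrization is needed. The gain also leaves room to replace the
separate smoothing estimates of \cite{Mec} by one use of the Cauchy--Schwarz
inequality. We apply \eqref{midpoint} directly along the rotation that carries
$X$ to an independent Gaussian vector, so the Stein equation and its solution
never appear.

Apart from \eqref{midpoint}, the ingredients are known. Gaussian interpolation
goes back to Slepian \cite{Sle}, and its form as a rotation to Maurey and
Pisier \cite{Pis}; the same path underlies the Barbour--G\"otze formula. The
closest earlier work is that of R\"ollin \cite{Rol2}, who used interpolation
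in place of the Stein equation to treat general Stein couplings and three
times differentiable test functions. Gaining a derivative by Gaussian
integration by parts, with a Hilbert--Schmidt bound, is taken from \cite{CM}.
The idea of improving the third-moment term by changing the antisymmetric
function appears in dimension one in \cite{Rol1}, with a different function.
In the language of Chen and R\"ollin \cite{CR}, identity \eqref{midpoint}
makes an exchangeable pair behave like their deletion coupling. We have not
found this use of the midpoint in the literature.

Section \ref{theorems} contains an elementary lemma and the proofs of the two
approximation theorems; nothing is quoted from the papers above. Section
\ref{examples}, which the proofs do not use, has examples concerning the
constants.

\subsection{Notation and conventions}

We follow the notation of \cite{Mec}. The Euclidean inner product and norm on
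$\R^d$ are $\inprod{\cdot}{\cdot}$ and $|\cdot|$. For matrices,
$\inprod{A}{B}_{H.S.}=\tr(AB^T)$, the associated norm is $\|\cdot\|_{H.S.}$,
and $\|\cdot\|_{op}$ is the operator norm. Recall that
$\|A\|_{op}\le\|A\|_{H.S.}\le\sqrt d\,\|A\|_{op}$, and that multiplying a
matrix by $A$ on either side increases its Hilbert--Schmidt norm by a factor
of at most $\|A\|_{op}$. For $g:\R^d\to\R$, put
$$M_k(g)=\sup_x\|D^kg(x)\|_{op},\qquad
\widetilde M_2(g)=\sup_x\|\hess g(x)\|_{H.S.}\le\sqrt d\,M_2(g).$$
Thus $M_1(g)$, $M_2(g)$ and $M_3(g)$ are the Lipschitz constants of $g$, of
$\nabla g$, and of $\hess g$ in the operator norm. The Wasserstein distance
$d_W(X,Y)$ is the supremum of $|\E g(X)-\E g(Y)|$ over all $1$-Lipschitz $g$.

Throughout, $Z$ is a standard Gaussian vector in $\R^d$, independent of
everything else. The expectations in each statement are assumed to be finite,
and so are the seminorms of $g$ on the right side of each bound. The latter
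assumption is removed in the first remark at the end of Section
\ref{theorems}.

\section{Abstract Approximation Theorems}\label{theorems}

All that is needed about the Gaussian distribution is the following standard
fact.

\begin{lemma}\label{gauss}
Let $u:\R^d\to\R^d$ be $C^1$, with $u$ and its Jacobian matrix $Du$ bounded.
Then
$$\E\big[u(Z)Z^T\big]=\E\,Du(Z)\qquad\text{and}\qquad
\|\E\,Du(Z)\|_{H.S.}\le\sup|u|.$$
\end{lemma}

\begin{proof}
The $(i,j)$ entry of the identity is integration by parts in the $j$-th
variable. Calling the common value $A$, we have
$$\|A\|_{H.S.}^2=\E\inprod{u(Z)}{AZ}\le\sup|u|\,\sqrt{\E|AZ|^2}
=\sup|u|\,\|A\|_{H.S.}.\qedhere$$
\end{proof}

The next result is Theorem 3 of \cite{Mec}, with $\frac1{24}$ in place of
$\frac19$, and $\frac{\pi}{32}=0.098\ldots$ in place of
$\frac{\sqrt{2\pi}}{24}=0.104\ldots$.

\begin{thm}\label{discrete}
Let $(X,X')$ be an exchangeable pair in $\R^d$, and write $\Delta=X'-X$. Let
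$\Lambda$ be invertible, let $\Sigma$ be symmetric and non-negative definite,
and assume that, for some random vector $E$ and random matrix $E'$,
\begin{enumerate}
\item[(a)] $\E[\Delta\,|\,X]=-\Lambda X+\E[E\,|\,X]$,
\item[(b)] $\E[\Delta\Delta^T\,|\,X]=2\Lambda\Sigma+\E[E'\,|\,X]$.
\end{enumerate}
Then every $g\in C^3(\R^d)$ satisfies
\begin{multline}\label{bd1}
\big|\E g(X)-\E g(\Sigma^{1/2}Z)\big|\\
\le\|\Lambda^{-1}\|_{op}\left[M_1(g)\E|E|
+\frac14\widetilde M_2(g)\E\|E'\|_{H.S.}+\frac1{24}M_3(g)\E|\Delta|^3\right],
\end{multline}
where $\widetilde M_2(g)$ may be replaced by $\sqrt d\,M_2(g)$. When $\Sigma$
is non-singular, every $g\in C^2(\R^d)$ satisfies
\begin{equation}\label{bd2}\begin{split}
\big|\E g(X)-\E g(\Sigma^{1/2}Z)\big|\le{}&M_1(g)\|\Lambda^{-1}\|_{op}
\left[\E|E|+\frac12\|\Sigma^{-1/2}\|_{op}\E\|E'\|_{H.S.}\right]\\
&+\frac{\pi}{32}M_2(g)\|\Sigma^{-1/2}\|_{op}\|\Lambda^{-1}\|_{op}\E|\Delta|^3.
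\end{split}\end{equation}
\end{thm}

\begin{proof}
In both cases $\nabla g$ and $\hess g$ are bounded and continuous, and $X$ is
integrable by (a). This justifies the exchanges of derivatives and integrals
below. Put $Y=\Sigma^{1/2}Z$. For $0<\theta<\frac\pi2$, write $c=\cos\theta$
and $s=\sin\theta$, and define
$$F(x)=\E\,\nabla g(cx+sY),\qquad H(x)=\E\,\hess g(cx+sY),$$
so that $DF=cH$. Lemma \ref{gauss}, applied to
$u_x(z)=\nabla g(cx+s\Sigma^{1/2}z)$, gives
\begin{equation}\label{parts}
\E\big[u_x(Z)Z^T\big]=\E\,Du_x(Z)=sH(x)\Sigma^{1/2}.
\end{equation}
Multiplying by $\Sigma^{1/2}$ and taking traces,
$\E\inprod{Y}{\nabla g(cx+sY)}=s\inprod{\Sigma}{H(x)}_{H.S.}$. As $\theta$
increases, $cX+sY$ moves from $X$ to $Y$ with velocity $cY-sX$. Hence
\begin{equation}\label{rotation}
\E g(X)-\E g(Y)=\int_0^{\pi/2}s\,\E\big[\inprod{X}{F(X)}
-c\inprod{\Sigma}{H(X)}_{H.S.}\big]\,d\theta.
\end{equation}

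Exchanging $X$ and $X'$ reverses $\Delta$ and fixes $X+\frac12\Delta$, so
$$0=\E\inprod{\Lambda^{-1}\Delta}{F(X+\tfrac12\Delta)}
=\E\inprod{\Lambda^{-1}\Delta}{F(X)+\tfrac c2H(X)\Delta+R},$$
where $R=c\int_0^{1/2}[H(X+t\Delta)-H(X)]\Delta\,dt$. Conditioning on $X$ and
inserting (a) and (b) turns this into
\begin{multline*}
\E\big[\inprod{X}{F(X)}-c\inprod{\Sigma}{H(X)}_{H.S.}\big]\\
=\E\Big[\inprod{\Lambda^{-1}E}{F(X)}
+\frac c2\inprod{\Lambda^{-1}E'}{H(X)}_{H.S.}
+\inprod{\Lambda^{-1}\Delta}{R}\Big].
\end{multline*}
Let $\alpha=\sup_x\|H(x)\|_{H.S.}$, and let $\beta$ be the Lipschitz constant
of $H$ in the operator norm; both depend on $\theta$. Since $|F|\le M_1(g)$
and $|R|\le\frac18c\beta|\Delta|^2$, the absolute value of \eqref{rotation} is
at most
\begin{equation}\label{master}
\|\Lambda^{-1}\|_{op}\int_0^{\pi/2}\left[sM_1(g)\E|E|
+\frac{sc\,\alpha}{2}\E\|E'\|_{H.S.}
+\frac{sc\,\beta}{8}\E|\Delta|^3\right]d\theta.
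\end{equation}

By the definition of $H$, we have $\alpha\le\widetilde M_2(g)$ and
$\beta\le cM_3(g)$. The integrals of $s$, $sc$ and $sc^2$ are $1$, $\frac12$
and $\frac13$, so \eqref{master} gives \eqref{bd1}.

If $\Sigma$ is non-singular, apply the inequality of Lemma \ref{gauss} to
$u_x$ and to $u_x-u_y$, which are bounded by $M_1(g)$ and $cM_2(g)|x-y|$
respectively. By \eqref{parts},
$$s\alpha\le M_1(g)\|\Sigma^{-1/2}\|_{op},\qquad
s\beta\le cM_2(g)\|\Sigma^{-1/2}\|_{op}.$$
The integrals of $c$ and $c^2$ are $1$ and $\frac\pi4$, so \eqref{master}
gives \eqref{bd2}.
\end{proof}

Theorem 4 of \cite{Mec}, for continuous symmetries, is a corollary.

\begin{thm}\label{continuous}
For $0<\epsilon<1$, let $(X,X_\epsilon)$ be an exchangeable pair in $\R^d$,
and write $\Delta_\epsilon=X_\epsilon-X$. Let $\Lambda$ be invertible, let
$\Sigma$ be symmetric and non-negative definite, and let $r=r(\epsilon)\neq0$
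be deterministic. Assume that, for some random vector $E$ and random matrix
$E'$, as $\epsilon\to0$,
\begin{enumerate}
\item[(i)] $r^{-1}\E[\Delta_\epsilon\,|\,X]\to-\Lambda X+\E[E\,|\,X]$ in
$L_1$,
\item[(ii)] $r^{-1}\E[\Delta_\epsilon\Delta_\epsilon^T\,|\,X]\to
2\Lambda\Sigma+\E[E'\,|\,X]$ in $L_1(\|\cdot\|_{H.S.})$,
\item[(iii)] $r^{-1}\E\big[|\Delta_\epsilon|^2\,
\I(|\Delta_\epsilon|^2>\rho)\big]\to0$ for every $\rho>0$.
\end{enumerate}
Then every $g\in C^2(\R^d)$ satisfies
\begin{equation}\label{inf-bd1}
\big|\E g(X)-\E g(\Sigma^{1/2}Z)\big|\le\|\Lambda^{-1}\|_{op}
\left[M_1(g)\E|E|+\frac14\widetilde M_2(g)\E\|E'\|_{H.S.}\right],
\end{equation}
where $\widetilde M_2(g)$ may be replaced by $\sqrt d\,M_2(g)$. When $\Sigma$
is non-singular,
\begin{equation}\label{inf-bd2}
d_W(X,\Sigma^{1/2}Z)\le\|\Lambda^{-1}\|_{op}
\left[\E|E|+\frac12\|\Sigma^{-1/2}\|_{op}\E\|E'\|_{H.S.}\right].
\end{equation}
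\end{thm}

\begin{proof}
Convolving a Lipschitz function $g$ with a smooth probability density of small
support changes it uniformly little, does not increase $M_1$ or
$\widetilde M_2$, and makes $M_2$ and $M_3$ finite. So we may take $g$ smooth,
with $M_1(g)$, $M_2(g)$ and $M_3(g)$ finite.

Fix $\rho>0$ and put
$\Delta=\Delta_\epsilon\,\I(|\Delta_\epsilon|^2\le\rho)$. The event in the
indicator is symmetric in $X$ and $X_\epsilon$, so the pair $(X,X+\Delta)$ is
exchangeable. It satisfies (a) and (b) with the matrix $r\Lambda$ and the
errors
$$E_\epsilon=\E[\Delta\,|\,X]+r\Lambda X,\qquad
E'_\epsilon=\E[\Delta\Delta^T\,|\,X]-2r\Lambda\Sigma.$$
By (iii),
$$\sqrt\rho\;\E|\Delta_\epsilon-\Delta|\le
\E\big[|\Delta_\epsilon|^2\,\I(|\Delta_\epsilon|^2>\rho)\big]
=\E\|\Delta_\epsilon\Delta_\epsilon^T-\Delta\Delta^T\|_{H.S.}=o(|r|).$$
Hence (i) and (ii) give $E_\epsilon/r\to\E[E\,|\,X]$ and
$E'_\epsilon/r\to\E[E'\,|\,X]$ in $L_1$. Also
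$\E|\Delta|^3\le\sqrt\rho\,\E|\Delta_\epsilon|^2$, and by (ii) the ratio
$\E|\Delta_\epsilon|^2/|r|$ has a finite limit, which does not depend on
$\rho$. Apply Theorem \ref{discrete} to $(X,X+\Delta)$, and let $\epsilon\to0$
and then $\rho\to0$. The third-moment terms disappear, and by the conditional
Jensen inequality \eqref{bd1} and \eqref{bd2} yield \eqref{inf-bd1} and
\eqref{inf-bd2}.
\end{proof}

\medskip

\noindent{\bf Remarks:}
\begin{enumerate}
\item A seminorm of $g$ may be infinite if the error that it multiplies is
zero; the term is then omitted. The usual case is $E=0$ and $M_1(g)=\infty$.
To see this, take $\chi:\R\to[0,1]$ smooth and compactly supported with
$\chi(0)=1$, and put $\chi_n(x)=\chi\big(n^{-1}\log(1+|x|^2)\big)$. Then
$\|D^j\chi_n(x)\|_{op}\le Cn^{-1}(1+|x|)^{-j}$ for $1\le j\le3$. If
$M_k(g)<\infty$, then $\|D^{k-j}g(x)\|_{op}\le C(1+|x|)^j$ for $0\le j\le k$.
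The product rule gives $M_k(g\chi_n)\le M_k(g)+O(1/n)$ for $k\le3$, and
likewise for $\widetilde M_2$. Apply the bound to the compactly supported
function $g\chi_n$, and let $n\to\infty$ using dominated convergence.

\item The proof of Theorem \ref{discrete} uses exchangeability only through
$\E[X'-X\,|\,X'+X]=0$. The theorem therefore holds under this weaker
assumption, which does not require $X$ and $X'$ to have the same law.
\end{enumerate}

\section{Examples}\label{examples}

\subsection{Gaussian variables}
Let $d=1$ and $\Sigma=1$, let $\xi$ and $\eta$ be independent standard
Gaussian variables, and set
$$X=m+\sigma\xi,\qquad
X_\epsilon=m+\sigma\big(\sqrt{1-\epsilon^2}\,\xi+\epsilon\eta\big).$$
Theorem \ref{continuous} applies with $r=\epsilon^2/2$, $\Lambda=1$, $E=m$ and
$E'=2(\sigma^2-1)$. Equality holds in \eqref{inf-bd1} for $g(x)=x$, and, when
$m=0$, for $g(x)=x^2$. Since \eqref{inf-bd1} inherits its constants from
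\eqref{bd1}, the constants $1$ and $\frac14$ are optimal in both.

\subsection{Two estimates in the original proof}\label{repair}
Two intermediate estimates in the arXiv version of \cite{Mec} need adjustment.
As Section \ref{theorems} shows, Theorems 3 and 4 of that paper are
nevertheless correct as stated.

First, the remainder
$$\inprod{\Lambda^{-1}\Delta}{\nabla f(X')-\nabla f(X)-\hess f(X)\Delta}$$
arising from \eqref{endpoints} is bounded there pointwise by
$\frac13M_3(f)|\Delta|^2|\Lambda^{-1}\Delta|$. For $d=1$, $\Lambda=1$ and
$f(x)=x^3/6$ it equals $\frac12\Delta^3$, so the factor must be $\frac12$.
With this factor, the argument gives $\frac{\sqrt{2\pi}}{16}$ rather than
$\frac{\sqrt{2\pi}}{24}$ in the bound corresponding to \eqref{bd2}.

Second, when $\Sigma$ is the identity, Lemma 2(4) of \cite{Mec} asserts that
$\widetilde M_2(f)\le\sqrt{2/\pi}\,M_1(g)$, where $f$ solves
$$\inprod{x}{\nabla f(x)}-\tr\hess f(x)=g(x)-\E g(Z).$$
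Take $d=2$ and $g(x)=\sqrt{\delta^2+|x|^2}$, so that $M_1(g)=1$. Evaluating
the equation at $x=0$ gives
$$\widetilde M_2(f)\ge\frac{\tr\hess f(0)}{\sqrt2}
=\frac{\E g(Z)-\delta}{\sqrt2}\xrightarrow[\delta\to0]{}
\frac{\sqrt\pi}{2}>\sqrt{\frac2\pi}.$$
The estimate does hold with constant $1$, as in \cite{CM}. This corresponds to
Lemma \ref{gauss} above, and is all that the theorems require.

\end{document}
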